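\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Sig}{Sig}
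\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}

\title{Quaternion Hermitian forms and the wheel condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spherical Hecke module of $n\times n$ quaternion Hermitian matrices over any non-archimedean local field, a problem which Hironaka solved for $n\le 4$ and odd residue characteristic. It is the ideal of symmetric Laurent polynomials which vanish when three variables are $a,qa,q^2a$, where $q$ is the order of the residue field. Its projective dimension is $\lfloor n/3\rfloor$. We deduce a description of all spherical functions on this space, and show that the largest dimension of a Hecke eigenspace is a Padovan number. The proofs combine an estimate for the corners of a random matrix with a deletion-restriction argument.
\end{abstract}

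\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface.} The group $\GL_n$ acts on nondegenerate forms over a non-archimedean local field by
\[
A\mapsto gAg^*.
\]
This makes the span of the integral equivalence classes of forms into a module over the spherical Hecke algebra. Two basic problems are to identify this module and to find all eigenfunctions of the Hecke operators, the \emph{spherical functions}. We treat both for Hermitian forms over a quaternion division algebra.

For several other kinds of forms the module is free. Its rank is $1$ for alternating forms by Hironaka-Sato \cite{HS}, and $2^n$ for unramified Hermitian forms by Hironaka \cite{H99}. For symmetric forms in odd residue characteristic it is free of rank $4^n$, as conjectured by Hironaka and proved by Corato-Zanarella \cite{CZ}. For related structure theorems see Offen \cite{Off}, Aizenbud-Sayag \cite{AS}, and Sakellaridis \cite{Sak}, who treats a large class of spherical varieties of split groups.

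In the quaternion case the group is not quasi-split, and the closest earlier work is that of Hironaka \cite{H20}. Over $p$-adic fields with $p$ odd, she constructs a family of spherical functions, computes them explicitly, and uses them to embed the module in the ring of symmetric Laurent polynomials \cite[Theorems 3.4 and 3.5]{H20}. For $n\le 4$ she then finds generators of the module and determines all spherical functions. To our knowledge, both the image of her embedding and the spaces of spherical functions have remained unknown for $n\ge5$.

We find that the image is cut out by a single vanishing condition, a case of the \emph{wheel condition} of Feigin-Jimbo-Miwa-Mukhin \cite{FJMM}. This reduces questions about the module to commutative algebra, and shows that it moves steadily further from being free as $n$ grows. No assumption on the characteristic or the residue characteristic is needed.

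\subsection{Matrix set-up.} Throughout, $F$ is a non-archimedean local field with valuation $v$, ring of integers $\oo$, uniformizer $\pi$ and residue field of order $q$, and $t=1/q$. We write $D$ for the quaternion division algebra over $F$, $\cO$ for its maximal order, and $a\mapsto\bar a$ for its main involution. Set
\[
G=\GL_n(D),\qquad K=\GL_n(\cO),\qquad X_n=\{A\in G: A^*=A,\ A_{ii}\in F\text{ for all }i\},
\]
where $A^*=\bar A^T$. The condition on the diagonal is automatic unless $F$ has characteristic $2$. The action $g\cdot A=gAg^*$ preserves the measure $dA$ on $X_n$ given by $|\Nrd A|^{1/2-n}$ times additive Haar measure.

Let $\cH_n$ be the Hecke algebra of compactly supported $K$-bi-invariant functions $G\to\C$, and let $\cM_n$ be the space of compactly supported $K$-invariant functions $X_n\to\C$. This is an $\cH_n$-module under
\[
(f*\phi)(A)=\int_G f(g)\phi(g^{-1}\cdot A)\,dg,
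\]
where $K$ has measure $1$. The Satake isomorphism $f\mapsto\tilde f$, normalized in \eqref{eq:satake}, identifies $\cH_n$ with
\[
R_n=\C[x_1^{\pm1},\ldots,x_n^{\pm1}]^{S_n}.
\]

If all bottom-right corners of $A\in X_n$ are invertible, then $A=u\diag(a_1,\ldots,a_n)u^*$ for a unique upper unitriangular $u$ and unique $a_i\in F^\times$. We then put $\delta(A)=(v(a_1),\ldots,v(a_n))$. For any $A\in X_n$ and Haar-distributed $k\in K$, the vector $\delta(k\cdot A)$ is almost surely defined. We record its law in the formal Laurent series
\begin{equation}\label{eq:psi}
\omega_A(x)=\E\prod_{i=1}^n\bigl(q^{2i-n-1}x_i\bigr)^{\delta_i(k\cdot A)},\qquad
\Psi_A(x)=\omega_A(x)\prod_{i<j}(x_i-qx_j).
\end{equation}
Up to conventions for the variables, these are the functions of \cite{H20}.

\subsection{The Hecke module and the wheel condition.}

\begin{defi}
The \emph{wheel ideal} $I_n\subset R_n$ consists of all $P$ such that
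\[
P(a,qa,q^2a,x_4,\ldots,x_n)=0
\]
identically. For $n\le2$ we set $I_n=R_n$.
\end{defi}

\begin{thm}\label{thm:main}
For every $F$ and $n$, each $\Psi_A$ lies in $I_n$, and the map
\[
\phi\mapsto\hat\phi=\int_{X_n}\phi(A)\Psi_A\,dA
\]
is a bijection $\cM_n\to I_n$ satisfying $\widehat{f*\phi}=\tilde f\hat\phi$ for all $f\in\cH_n$.
\end{thm}

The proof also gives a finite set of orbits which generate $\cM_n$, see Remark \ref{rmk:generators}. To measure the failure of freeness, define the \emph{Padovan numbers} by
\[
d_0=d_1=d_2=1,\qquad d_n=d_{n-2}+d_{n-3}.
\]
Thus $d_1,d_2,\ldots=1,1,2,2,3,4,5,7,9,12,\ldots$, which grow like $\theta^n$ for the real root $\theta=1.3247\ldots$ of $\theta^3=\theta+1$.

\begin{thm}\label{thm:homological}
The $\cH_n$-module $\cM_n$ has projective dimension $\lfloor n/3\rfloor$. Its minimal number of generators is at least $d_n$ for every $n$, and is exactly $d_n$ for all sufficiently large $n$.
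\end{thm}

\subsection{Spherical functions.} For $z\in(\C^\times)^n$, let $\cE_z$ be the space of $K$-invariant functions $\Phi:X_n\to\C$ with
\[
\int_Gf(g)\Phi(g\cdot A)\,dg=\tilde f(z)\Phi(A)\qquad\text{for all }f\in\cH_n.
\]
A \emph{string} of $z$ is a maximal progression $a,qa,\ldots,q^{L-1}a$ in the set $\{z_1,\ldots,z_n\}$. Its \emph{type} is $(m_1,\ldots,m_L)$, where $m_j$ is the number of coordinates equal to $q^{j-1}a$.

\begin{defi}\label{def:J}
Let $m=(m_j)_{j\in\Z}$ be nonnegative integers with finite sum $|m|$; finite sequences are extended by zeros. Let $\cP(m)$ be the polynomial ring over $\C$ in the coefficients of monic polynomials $f_j(T)$ of degrees $m_j$, graded by giving the roots degree $1$. Let $J(m)\subset\cP(m)$ be the ideal of functions which vanish whenever three consecutive polynomials $f_{j-1},f_j,f_{j+1}$ have a common root. We write $c(m)$ for the minimal number of generators of $J(m)$.
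\end{defi}

\begin{thm}\label{thm:spherical}
Let $z\in(\C^\times)^n$, with corresponding maximal ideal $\mm_z\subset R_n$. The map sending $\ell$ to the function $A\mapsto\ell(\Psi_A)$ is an isomorphism $(I_n/\mm_zI_n)^*\to\cE_z$. In particular, every spherical function is a linear combination of partial derivatives of $\Psi_A(x)$ at $x=z$. Moreover
\begin{equation}\label{eq:dimension}
\dim\cE_z=\prod_{\text{strings of }z}c(\text{type of the string}),
\end{equation}
and the following hold.
\begin{enumerate}
\item $\dim\cE_z=1$ if and only if no three coordinates of $z$ are of the form $a,qa,q^2a$.
\item If the coordinates of $z$ are distinct and its strings have lengths $L_1,\ldots,L_r$, then $\dim\cE_z=d_{L_1}\cdots d_{L_r}$.
\item $c(m_1,m_2,m_3,m_4)=2^{\min(m_1+m_4,\,m_2,\,m_3)}$.
\item $\max_z\dim\cE_z=d_n$.
\end{enumerate}
\end{thm}

\begin{rmk}
The number $c(m)$ does not depend on $F$ or $q$, and can be computed by elimination. We do not have a closed formula for it valid for all $m$. We also do not treat the Plancherel formula, which \cite{H20} gives for $n=2$.
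\end{rmk}

\begin{rmk}
For $p$-adic $F$ with $p$ odd, the symmetry and polynomiality of $\Psi_A$ and the injectivity and equivariance of $\phi\mapsto\hat\phi$ are due to Hironaka. We reprove them in order to cover all $F$. The description of the leading terms of $I_n$ in Lemma \ref{lem:leading} belongs to the case $(k,r)=(2,2)$ of \cite{FJMM}, and goes back to Feigin-Stoyanovsky \cite{FS}. Leading terms in Hecke modules of forms are also used in \cite{AS}. For alternating and unramified Hermitian matrices, Shen-Van Peski \cite{SVP} compute laws of corners from the Hecke module. Here we deduce the structure of the module from bounds on the law of corners.
\end{rmk}

\subsection{Plan of paper.} Section \ref{sec:prelim} collects facts about orbits, the Hecke algebra and the wheel ideal. Section \ref{sec:module} proves Theorem \ref{thm:main}. Section \ref{sec:local} studies the ideals $J(m)$, proves Theorems \ref{thm:spherical} and \ref{thm:homological}, and ends with examples.

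\section{Preliminaries}\label{sec:prelim}

\subsection{Quaternion matrix background.} Write $\Nm(a)=a\bar a$, $\Tr(a)=a+\bar a$ and $v_D=v\circ\Nm$. Choose $\Pi\in\cO$ with $\Pi^2=\pi$. Then $v_D(\Pi)=1$, the field $\cO/\Pi\cO$ has $q^2$ elements, and
\begin{equation}\label{eq:trace}
\Tr(\cO)=\oo,\qquad\Tr(\Pi\cO)=\pi\oo,\qquad\Nm(\cO^\times)=\oo^\times.
\end{equation}
These hold in every characteristic, because $\cO=\oo'\oplus\oo'\Pi$ with $\oo'$ the ring of integers of the unramified quadratic extension of $F$.

Let $\Sig_n$ be the set of weakly decreasing vectors in $\Z^n$, or \emph{signatures}, and write $|\alpha|$ for the sum of the entries of $\alpha$. For $\alpha,\beta\in\Z^n$, we write $\alpha\le\beta$ if $|\alpha|=|\beta|$ and $\alpha_1+\cdots+\alpha_i\le\beta_1+\cdots+\beta_i$ for all $i$. Only finitely many signatures lie below a given vector.

Every $A\in G$ lies in $K\diag(\Pi^{\la_1},\ldots,\Pi^{\la_n})K$ for a unique $\la=\SN(A)\in\Sig_n$. Let $\Lambda_n$ be the set of signatures in which each odd value has even multiplicity. The next result is due to Jacobowitz \cite{Jac}. We recall the proof to show that it applies to every $F$.

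\begin{prop}\label{prop:orbits}
The map $\SN$ is a bijection $K\backslash X_n\to\Lambda_n$. Every orbit contains a block diagonal matrix with blocks of the forms $(\pi^r)$ and $\pi^r\left(\begin{smallmatrix}0&\Pi\\ \bar\Pi&0\end{smallmatrix}\right)$.
\end{prop}

\begin{proof}
For row vectors put $h(u,w)=uAw^*$, so that
\begin{equation}\label{eq:expand}
h(u+cw,u+cw)=h(u,u)+\Tr(c\,h(w,u))+\Nm(c)h(w,w).
\end{equation}
Let $e$ be the least value of $v_D$ on the entries of $A$. If $e=2r$, then by \eqref{eq:trace} and \eqref{eq:expand} we may assume that it is attained on the diagonal. That entry splits off as a block and can be rescaled to $\pi^r$.

If $e=2r+1$, it is attained at $h(w,u)$ for two distinct basis vectors, and all diagonal entries lie in $\pi^{r+1}\oo$. The corresponding $2\times2$ block lies in $\Pi^e\GL_2(\cO)$, so it splits off. Choose $c\in\Pi\cO$ with $\Tr(c\,h(w,u))=\pi^{r+1}$. By \eqref{eq:expand} and Hensel's lemma, $u+scw$ is isotropic for some $s\in\oo$. Replace $u$ by this vector, make $w$ isotropic by adding an $\cO$-multiple of $u$, and rescale $u$ by a unit. This gives a block of the second form.

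Induction gives the normal form. The two kinds of blocks contribute $(2r)$ and $(2r+1,2r+1)$ to $\SN(A)$, which therefore determines them.
\end{proof}

Since $\SN$ is locally constant, the orbits are open. The compact group $K$ preserves additive Haar measure. Hence for Haar-distributed $k$, the law of $k\cdot A$ is the normalized restriction of additive Haar measure to the orbit of $A$. In particular the corners of $k\cdot A$ are almost surely invertible. We write $\Psi_\la=\Psi_A$ when $\SN(A)=\la$. The series $\omega_A$ is homogeneous of degree $|\la|/2$, and
\begin{equation}\label{eq:scale}
\omega_{\pi A}=x_1\cdots x_n\,\omega_A.
\end{equation}

\subsection{Hecke algebra.} Let $B\subset G$ be the upper triangular subgroup, with left Haar measure $db$ giving $B\cap K$ measure $1$. Then $dg=db\,dk$ for $g=bk$. Satake's theorem \cite{Sat}, see also \cite[Theorem 4.1]{Car}, states that
\begin{equation}\label{eq:satake}
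f\mapsto\tilde f=\int_Bf(b)\prod_{i=1}^n\bigl(q^{2i-n-1}x_i\bigr)^{v_D(b_{ii})}\,db
\end{equation}
is an algebra isomorphism $\cH_n\to R_n$. The powers of $q$ here make up the square root of the modulus character of $B$.

\begin{lemma}\label{lem:eigen}
For $f\in\cH_n$ and $A\in X_n$, we have $\int_Gf(g)\Psi_{g\cdot A}\,dg=\tilde f\,\Psi_A$.
\end{lemma}

\begin{proof}
It is enough to prove this for $\omega$ and for $f\ge0$. Put $y_i=q^{2i-n-1}x_i$. For $b\in B$ we have $\delta_i(b\cdot A)=\delta_i(A)+v_D(b_{ii})$. Using the left and then the right invariance of $f$, we obtain, coefficient by coefficient,
\[
\int_Gf(g)\omega_{g\cdot A}\,dg=\int_Gf(g)y^{\delta(g\cdot A)}\,dg=\int_B\int_Kf(b)y^{\delta(bk\cdot A)}\,dk\,db=\tilde f\,\omega_A.\qedhere
\]
\end{proof}

\subsection{Admissible signatures.} Following \cite{FJMM}, call $\nu\in\Sig_n$ \emph{admissible} if $\nu_i-\nu_{i+2}\ge2$ for $1\le i\le n-2$. For $\la\in\Lambda_n$ define $\mu(\la),\nu(\la)\in\Z^n$ by
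\begin{equation}\label{eq:nu}
\mu_1+\cdots+\mu_i=\left\lfloor\frac{\la_1+\cdots+\la_i}{2}\right\rfloor,\qquad\nu_i=\mu_i+n-i.
\end{equation}

\begin{lemma}\label{lem:bijection}
The map $\la\mapsto\nu(\la)$ is a bijection from $\Lambda_n$ to the set of admissible signatures.
\end{lemma}

\begin{proof}
Cut $\la$ into blocks, each a single even part or a pair of equal odd parts. A single part in position $i$ has $\la_i=2(\nu_i-n+i)$. A pair in positions $i,i+1$ has $\nu_i=\nu_{i+1}$ and $\la_i=\la_{i+1}=2(\nu_i-n+i)+1$. Suppose two blocks meet between positions $i$ and $i+1$, and $p\in\{0,1,2\}$ of them are pairs. Then
\[
\la_i-\la_{i+1}=2(\nu_i-\nu_{i+1}-1)-p.
\]
So $\la_i\ge\la_{i+1}$ is equivalent to $\nu_i-\nu_{i+1}\ge1$ if $p=0$, and to $\nu_i-\nu_{i+1}\ge2$ otherwise. A signature is admissible exactly when its maximal blocks of equal parts have size at most two and satisfy these inequalities. The formulas above then recover $\la$ from $\nu$.
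\end{proof}

\begin{lemma}\label{lem:leading}
Let $P\in I_n$ be homogeneous, and let $\nu$ be maximal for $\le$ among the exponents of its monomials. Then $\nu$ is admissible.
\end{lemma}

\begin{proof}
By symmetry $\nu\in\Sig_n$. Suppose that $\nu_i-\nu_{i+2}\le1$, and let $Q(x_i,x_{i+1},x_{i+2})$ be the coefficient of $\prod_{j\ne i,i+1,i+2}x_j^{\nu_j}$ in $P$. The triple $(\nu_i,\nu_{i+1},\nu_{i+2})$ is the least element of $\Sig_3$ with its sum. By maximality of $\nu$, the polynomial $Q$ is a nonzero multiple of the monomial symmetric function of this triple. Hence $Q(1,q,q^2)\ne0$, which contradicts $P\in I_n$.
\end{proof}

\section{The Quaternion Hermitian Hecke Module}\label{sec:module}

Theorem \ref{thm:main} rests on three properties of $\Psi_\la$. We state them, deduce the theorem, and then prove them.

\begin{lemma}\label{lem:triangular}
Every monomial $x^\alpha$ of $\Psi_\la$ has $\alpha\le\nu(\la)$, and the coefficient of $x^{\nu(\la)}$ is positive.
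\end{lemma}

\begin{lemma}\label{lem:symmetric}
$\Psi_\la$ is a symmetric Laurent polynomial.
\end{lemma}

\begin{lemma}\label{lem:wheel}
$\Psi_\la$ lies in $I_n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The identity $\widehat{f*\phi}=\tilde f\hat\phi$ follows from Lemma \ref{lem:eigen} and the invariance of $dA$. The indicator functions of the orbits form a basis of $\cM_n$, and are sent to positive multiples of the $\Psi_\la$. These lie in $I_n$ by Lemma \ref{lem:wheel}, and are linearly independent by Lemmas \ref{lem:bijection} and \ref{lem:triangular}.

To see that they span $I_n$, let $P\in I_n$ be homogeneous and nonzero. Let $\Sigma(P)$ be the finite set of signatures lying weakly below some exponent of $P$. By Lemmas \ref{lem:leading} and \ref{lem:bijection}, a maximal element of $\Sigma(P)$ has the form $\nu(\la)$. Subtracting a suitable multiple of $\Psi_\la$ gives $P'\in I_n$ with $\Sigma(P')\subsetneq\Sigma(P)$. Induction finishes the proof.
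\end{proof}

\begin{rmk}\label{rmk:generators}
Call $\la\in\Lambda_n$ \emph{reduced} if $\la_n$ and all $\la_i-\la_{i+1}$ lie in $\{0,1\}$. Every $\la\in\Lambda_n$ equals $\la^0+2\kappa$ with $\la^0$ reduced and $\kappa\in\Sig_n$, and then $\nu(\la)=\nu(\la^0)+\kappa$. In the induction above we may thus replace $\Psi_\la$ by the product of $\Psi_{\la^0}$ with the monomial symmetric function of $\kappa$. So the reduced orbits generate $\cM_n$.
\end{rmk}

\subsection{The leading term.}

\begin{proof}[Proof of Lemma \ref{lem:triangular}]
The product $\prod_{i<j}(x_i-qx_j)$ has greatest exponent $(n-1,\ldots,1,0)$, with coefficient $1$. So we must show that $\delta\le\mu(\la)$ on the orbit $\la$, with equality on a set of positive measure.

By \eqref{eq:scale} we may assume that the matrices in the orbit are integral. Let $A$ be one for which $\delta(A)$ is defined, and let $C$ be its bottom-right corner of size $n-i$. The $\cO$-module $\coker C$ has length $v(\Nrd C)=2(\delta_{i+1}+\cdots+\delta_n)$. It surjects onto the quotient of $\coker A$ by the first $i$ standard generators. A submodule of $\coker A$ generated by $i$ elements has length at most $\la_1+\cdots+\la_i$. Therefore
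\[
2(\delta_{i+1}+\cdots+\delta_n)\ge\la_{i+1}+\cdots+\la_n.
\]
Since $2|\delta|=|\la|$, this says that $\delta\le\mu(\la)$.

Equality holds for the block diagonal matrix with blocks $(\pi^r)$ and $\pi^r\left(\begin{smallmatrix}0&\Pi\\ \bar\Pi&\pi\end{smallmatrix}\right)$, arranged in the order of the parts of $\la$. Indeed the second block has $\SN=(2r+1,2r+1)$ and $\delta=(r,r+1)$. Equality persists in a neighborhood of this matrix.
\end{proof}

\subsection{Symmetry.} We first record a reduction to smaller matrices. Fix an interval $\mathcal{J}=\{i,\ldots,i+l-1\}$ of indices. Almost surely
\[
k\cdot A=u\diag(C',C,C'')u^*,
\]
where $u$ is block upper unitriangular and $C\in X_l$ occupies the positions in $\mathcal{J}$. Act on this matrix by an independent Haar element $k'$ of $\GL_l(\cO)$, placed in those positions. The law of the matrix is unchanged. Since $k'$ normalizes the block unitriangular group, $C$ is replaced by $k'\cdot C$, while $C'$ and $C''$ stay the same. Averaging over $k'$ first gives
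\begin{equation}\label{eq:reduction}
\omega_A=\E\Bigl[\omega_C(\beta x_i,\ldots,\beta x_{i+l-1})\prod_{j\notin\mathcal{J}}\bigl(q^{2j-n-1}x_j\bigr)^{\delta_j(k\cdot A)}\Bigr],\qquad\beta=q^{2i+l-n-2}.
\end{equation}
The expectation is taken coefficientwise. All coefficients are nonnegative with finite expectation, so multiplication by a Laurent polynomial commutes with it.

\begin{proof}[Proof of Lemma \ref{lem:symmetric}]
First let $n=2$. Put $N=|\la|/2$ and $p_j=\bP(\delta_2=j)$. Then
\[
\Psi_\la=q^{-N}\sum_j\gamma_j\,x_1^{N+1-j}x_2^j,\qquad\gamma_j=q^{2j}(p_j-tp_{j-1}).
\]
By \eqref{eq:scale} we need only treat $\la=(1,1)$ and $\la=(2r,0)$. Let $(a,b)$ be the last row of $k$, which is a uniformly distributed primitive vector in $\cO^2$.

For $\la=(1,1)$ we have $\delta_2=v(\Tr(a\Pi\bar b))$. Given that $b$ is a unit, $a\Pi\bar b$ is uniform in $\Pi\cO$. Given that $b$ is not a unit, it is uniform in $\pi\cO$. In both cases its trace is uniform in $\pi\oo$, by \eqref{eq:trace}. Hence $p_j=(1-t)t^{j-1}$ for $j\ge1$, and $\Psi_{(1,1)}=(q-1)x_1x_2$.

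For $\la=(2r,0)$ we have $\delta_2=v(\pi^r\Nm(a)+\Nm(b))$. For $1\le j\le r$, the event $\delta_2\ge j$ is the event $v_D(b)\ge j$. For $j>r$, it requires that $a$ be a unit and $v_D(b)=r$, which has probability $t^{2r}(1-t^2)/(1+t^2)$. It further requires that the uniform unit $\Nm(a)$ lie in a given class modulo $\pi^{j-r}$, which has probability $t^{j-r}/(1-t)$. Thus
\[
(1+t^2)\,\bP(\delta_2\ge j)=\begin{cases}t^{2j}&1\le j\le r,\\(1+t)t^{j+r}&j>r.\end{cases}
\]
Taking differences, we find that $\gamma_j=0$ unless $0\le j\le r+1$, and
\[
(1+t^2)(\gamma_0,\ldots,\gamma_{r+1})=\begin{cases}(1-t,\ 1-t)&r=0,\\(1,\ 1-t-t^2-q,\ 1)&r=1,\\(1,\ 1-t^2-q,\ \eta,\ldots,\eta,\ 1-t^2-q,\ 1)&r\ge2,\end{cases}
\]
where $\eta=(1-t^2)(1-q)$. These sequences are palindromic, which proves the lemma for $n=2$.

For general $n$, this case and \eqref{eq:reduction} with $l=2$ show that $(x_i-qx_{i+1})\omega_A$ is invariant under $x_i\leftrightarrow x_{i+1}$. The product of the remaining linear factors in \eqref{eq:psi} is also invariant. So the formal series $\Psi_\la$ is symmetric. By Lemma \ref{lem:triangular}, its exponents are permutations of the finitely many signatures below $\nu(\la)$.
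\end{proof}

\subsection{The wheel condition.} At the point $(1,t,t^2)$, two of the factors $x_i-qx_j$ vanish. We show that $\omega_A$ grows too slowly to make up for both. The reason is that the norm form of $D$ is anisotropic, so two consecutive corners are rarely both close to singular.

\begin{proof}[Proof of Lemma \ref{lem:wheel}]
First let $n=3$, and assume by \eqref{eq:scale} that $A$ is integral. Write the bottom-right $2\times2$ corner of $k\cdot A$ as $\left(\begin{smallmatrix}c&b\\ \bar b&a\end{smallmatrix}\right)$, so that
\[
\delta_3=v(a),\qquad\delta_2+\delta_3=v(ac-\Nm(b)).
\]
The law of $(a,b,c)$ is bounded by a constant $M$, depending on $A$, times the Haar probability measure on $\oo\times\cO\times\oo$.

Consider the event $v(a)=i$, $v(ac-\Nm(b))=j$. If $j\le i$, it forces $v_D(b)\ge j$, so its Haar measure is at most $t^{i+2j}$. If $j>i$, it forces $v_D(b)\ge i$ and determines $c$ modulo $\pi^{j-i}$ in terms of $a$ and $b$. Its Haar measure is then at most $t^it^{2i}t^{j-i}$. In both cases
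\begin{equation}\label{eq:estimate}
\bP(\delta_3=i,\ \delta_2+\delta_3=j)\le M\,t^{i+j+\min(i,j)}.
\end{equation}
Take $x=(1,st,s^2t^2)$ with $0<s<1$. By \eqref{eq:estimate}, the series $\omega_A(x)$ converges, and
\[
\omega_A(x)=t^{|\la|}\,\E\,(qs)^{\delta_2+2\delta_3}\le M\sum_{i,j\ge0}s^{i+j}t^{\min(i,j)}\le\frac{2M}{(1-t)(1-s)}.
\]
On the other hand $\prod_{i<j}(x_i-qx_j)=O((1-s)^2)$. Letting $s\to1$ gives $\Psi_A(1,t,t^2)=0$. Since $\Psi_A$ is symmetric and homogeneous, it lies in $I_3$.

For $n>3$, apply \eqref{eq:reduction} to the last three indices, so that $C$ is the bottom-right $3\times3$ corner of $k\cdot A$. Fixing the exponents of $x_1,\ldots,x_{n-3}$ fixes $|\SN(C)|$. As the entries of $C$ are bounded, this leaves finitely many possible orbits for $C$. So in
\[
\omega_A\prod_{n-2\le i<j\le n}(x_i-qx_j),
\]
the coefficient of each monomial in $x_1,\ldots,x_{n-3}$ is a finite linear combination of polynomials $\Psi_C(x_{n-2},x_{n-1},x_n)$. Each such coefficient vanishes at $(a,qa,q^2a)$, and this property survives multiplication by the remaining linear factors.
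\end{proof}

\section{Spherical Functions, Projective Dimension, and Generators}\label{sec:local}

\subsection{Localization.} We will pass between symmetric and ordered variables by the following standard argument.

\begin{lemma}\label{lem:descent}
Let $S$ be a polynomial or Laurent polynomial ring over $\C$, and let $W$ be a product of symmetric groups permuting disjoint sets of its variables. Let $\mathcal{I}\subset S$ be the ideal of a $W$-stable closed set $Z$, in which the points with trivial stabilizer are dense. Then $\mathcal{I}=\mathcal{I}^WS\cong\mathcal{I}^W\otimes_{S^W}S$.
\end{lemma}

\begin{proof}
The ring $S$ is free over $S^W$, with a basis $b_1,\ldots,b_{|W|}$. If $z$ has trivial stabilizer, then $S$ surjects onto the functions on $Wz$, so the square matrix $(b_i(wz))_{i,w}$ is invertible. Thus if $\sum_iP_ib_i\in\mathcal{I}$ with $P_i\in S^W$, each $P_i$ vanishes at all such $z\in Z$, and hence on $Z$.
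\end{proof}

Let $p(m)$ be the projective dimension of $J(m)$. Let $\tilde J(m)$ be the ideal defined by the same vanishing condition in the polynomial ring of the ordered roots. Its zero set is the union of the linear subspaces on which a root of $f_{j-1}$, a root of $f_j$ and a root of $f_{j+1}$ are equal. By Lemma \ref{lem:descent}, a minimal graded free resolution of $J(m)$ extends to one of $\tilde J(m)$. So $c(m)$ and $p(m)$ can be computed from either ideal.

Suppose $m$ is obtained by concatenating $m'$ and $m''$ with a zero in between. Then $J(m)$ is the intersection of two ideals in disjoint sets of variables, so it equals $J(m')\otimes_\C J(m'')$. Hence
\begin{equation}\label{eq:product}
c(m)=c(m')c(m''),\qquad p(m)=p(m')+p(m'').
\end{equation}
For $z\in(\C^\times)^n$, let $m(z)$ be the concatenation of the types of its strings, separated by zeros. Note that $|m(z)|=n$.

\begin{prop}\label{prop:local}
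We have $\dim I_n/\mm_zI_n=c(m(z))$, and the localization of $I_n$ at $\mm_z$ has projective dimension $p(m(z))$.
\end{prop}

\begin{proof}
Let $S=\C[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and let $\tilde I_n\subset S$ be the ideal of the union of the sets $\{x_j=qx_i,\ x_k=qx_j\}$. A generic point of such a set has distinct coordinates. Lemma \ref{lem:descent} and flatness therefore give
\begin{equation}\label{eq:tor}
\Tor_\bullet^{R_n}(I_n,\C_z)=\Tor_\bullet^S(\tilde I_n,\C_z),
\end{equation}
where $\C_z$ is the residue field at $z$. Only the sets passing through $z$ affect the right hand side. In the coordinates $w_i=x_i/z_i-1$, these are the subspaces $w_i=w_j=w_k$ with $z_j=qz_i$ and $z_k=qz_j$. So $\tilde I_n$ localized at $z$ is $\tilde J(m(z))$ localized at the origin.
\end{proof}

\subsection{Deletion and restriction.} Write $\eps_j$ for the sequence with $1$ in position $j$ and zeros elsewhere. Suppose $m_j,m_{j+1}\ge1$, and put $m^-=m-\eps_j-\eps_{j+1}$. Denote the polynomials of $\cP(m^-)$ by $g_i$, and let $\xi$ be a new variable. The substitution
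\[
f_j=(T-\xi)g_j,\qquad f_{j+1}=(T-\xi)g_{j+1},\qquad f_i=g_i\quad(i\ne j,j+1)
\]
defines a $\C[\xi]$-algebra map $\rho_j:\cP(m)[\xi]\to\cP(m^-)[\xi]$.

\begin{lemma}\label{lem:restriction}
We have $\rho_j(J(m)[\xi])=g_{j-1}(\xi)g_{j+2}(\xi)\,J(m^-)[\xi]$.
\end{lemma}

\begin{proof}
If $P\in J(m)[\xi]$, then $\rho_jP$ vanishes whenever $\xi$ is a root of $g_{j-1}$ or $g_{j+2}$. The factors $g_{j-1}(\xi)$ and $g_{j+2}(\xi)$ are coprime, and each is irreducible or equal to $1$. Hence
\[
\partial P:=\frac{\rho_jP}{g_{j-1}(\xi)g_{j+2}(\xi)}
\]
is a polynomial. If three consecutive $g_i$ have a common root, then $\partial P$ vanishes for generic $\xi$. So $\partial P\in J(m^-)[\xi]$, and it remains to prove that $\partial$ is onto.

For $Q\in J(m^-)[\xi]$ define
\begin{equation}\label{eq:lift}
(UQ)(f)=\sum_{f_j(a)=0}\ \sum_{f_{j+1}(b)=0}Q(g)\,f_{j-1}(a)f_{j+2}(b)\,\frac{g_{j+1}(a)g_j(b)}{g_j(a)g_{j+1}(b)}.
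\end{equation}
Here, in the term $(a,b)$, we set $g_j=f_j/(T-a)$, $g_{j+1}=f_{j+1}/(T-b)$, and $g_i=f_i$ otherwise. The denominator is $f_j'(a)f_{j+1}'(b)$. For a monic polynomial $f$ and $r\ge0$, the sum of $a^r/f'(a)$ over its roots is a polynomial in its coefficients. So $UQ\in\cP(m)[\xi]$.

We claim that $UQ\in J(m)[\xi]$. It suffices to consider a point at which each $f_i$ has simple roots, and at which some triple of roots of three consecutive polynomials coincide. We check that each term of \eqref{eq:lift} vanishes there. If the triple contains neither $a$ nor $b$, then $Q(g)=0$. Suppose it contains $a$. If it also contains a root of $f_{j-1}$, then $f_{j-1}(a)=0$. Otherwise it consists of roots of $f_j,f_{j+1},f_{j+2}$. In that case $f_{j+2}(b)=0$ if the middle root is $b$, and $g_{j+1}(a)=0$ if it is not. The case of a triple containing $b$ is symmetric.

We use the letters $U$ and $\partial$ for these maps on all sequences $m+r(\eps_j+\eps_{j+1})$, setting $\partial=0$ when its target would have a negative entry. Then
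\begin{equation}\label{eq:commutator}
\partial U=1+U\partial.
\end{equation}
Indeed, in \eqref{eq:lift} specialize a root $a_0$ of $f_j$ and a root $b_0$ of $f_{j+1}$ to $\xi$, and divide by $f_{j-1}(\xi)f_{j+2}(\xi)$. The term $(a_0,b_0)$ gives $Q$. The terms in which exactly one of $a=a_0$, $b=b_0$ holds vanish. In the other terms, the factors $a-\xi$ and $b-\xi$ cancel from the fraction, and the sum is $U\partial Q$.

By \eqref{eq:commutator}, $\partial U^{r+1}=(r+1)U^r+U^{r+1}\partial$. The finite sum
\[
\sum_{r\ge0}\frac{(-1)^r}{(r+1)!}\,U^{r+1}\partial^rQ
\]
is therefore sent to $Q$ by $\partial$.
\end{proof}

\begin{prop}\label{prop:recursion}
Suppose that $m_j=0$ for $j\le0$ and $m_1\ge1$. Put
\[
m'=m-\eps_1,\qquad m''=m'-\eps_2,\qquad m'''=m''-\eps_3.
\]
If $m_2m_3=0$, then $c(m)=c(m')$ and $p(m)=p(m')$. Otherwise
\[
c(m)\le c(m'')+c(m'''),\qquad p(m)\le\max\bigl(p(m'),\,p(m''')+1\bigr).
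\]
Consequently $c(m)\le d_{|m|}$ and $p(m)\le\lfloor|m|/3\rfloor$ for every $m$.
\end{prop}

\begin{proof}
If $m_2m_3=0$, the vanishing condition does not involve $f_1$, and the claim is clear. Assume $m_2,m_3\ge1$. Single out one root $\xi$ of $f_1$, which embeds $\cP(m)$ in the graded ring $\mathcal{B}=\cP(m')[\xi]$. Let $\hat J\subset\mathcal{B}$ be the ideal defined by the vanishing condition of $J(m)$. By Lemma \ref{lem:descent}, both $\hat J$ and $J(m)$ generate $\tilde J(m)$. So $\hat J=J(m)\mathcal{B}$ by faithful flatness, and $\hat J$ has $c(m)$ minimal generators and projective dimension $p(m)$.

Put $u=f_2(\xi)$, $w=f_3(\xi)$ and $J'=J(m')[\xi]$. Division by $T-\xi$ identifies
\[
\mathcal{B}/(u)=\cP(m'')[\xi],\qquad\mathcal{B}/(u,w)=\cP(m''')[\xi].
\]
In particular $u,w$ is a regular sequence generating a prime ideal. The only triples involving $\xi$ are those with roots of $f_2$ and $f_3$, so
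\[
\hat J=J'\cap(u,w).
\]
Since $u$ is monic in $\xi$, it is not a zero divisor on $\mathcal{B}/J'$. Hence $\hat J\cap(u)=uJ'$.

Thus $\hat J/uJ'$ is the image of $\hat J$ in $\mathcal{B}/(u)$, which is $\rho_1(J(m)[\xi])$. Likewise $J'/\hat J$ is the image of $J'$ in $\mathcal{B}/(u,w)$, which is $\rho_2(J(m')[\xi])$. By Lemma \ref{lem:restriction} we obtain isomorphisms of $\mathcal{B}$-modules, homogeneous up to shifts in degree,
\begin{equation}\label{eq:quotients}
\hat J/uJ'\cong J(m'')[\xi],\qquad J'/\hat J\cong J(m''')[\xi].
\end{equation}
The modules $\hat J$ and $\hat J/u\hat J$ have the same minimal number of generators, because $u$ has positive degree. The bound on $c(m)$ now follows from \eqref{eq:quotients} and the exact sequence
\[
0\to J'/\hat J\xrightarrow{\ u\ }\hat J/u\hat J\to\hat J/uJ'\to0.
\]
By \eqref{eq:quotients}, the module $J'/\hat J$ has projective dimension at most $p(m''')+2$ over $\mathcal{B}$. The bound on $p(m)$ follows from $0\to\hat J\to J'\to J'/\hat J\to0$.

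The last assertion follows by induction on $|m|$, after shifting indices so that $m_1$ is the first nonzero entry.
\end{proof}

\subsection{Proofs of the remaining theorems.}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
Integration against $dA$ identifies the $K$-invariant functions on $X_n$ with the dual of $\cM_n$. Under this identification $\cE_z$ is the annihilator of $\mm_z\cM_n$. So Theorem \ref{thm:main} gives the first assertion. Formula \eqref{eq:dimension} follows from Proposition \ref{prop:local} and \eqref{eq:product}.

Let $\mathfrak{n}$ be the maximal ideal of $z$ in $S=\C[x_1^{\pm1},\ldots,x_n^{\pm1}]$. By \eqref{eq:tor}, $I_n/\mm_zI_n=\tilde I_n/\mathfrak{n}\tilde I_n$. By the Artin-Rees lemma, $\tilde I_n\cap\mathfrak{n}^N\subset\mathfrak{n}\tilde I_n$ for large $N$. Each $\ell$ therefore extends to a functional on $S/\mathfrak{n}^N$, that is, to a linear combination of partial derivatives at $z$.

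(1) If there is no such triple of coordinates, $J(m(z))$ is the unit ideal. Otherwise it is a proper ideal of height two, which is not principal.

(2) For $m=(1,\ldots,1)$ of length $L$, let $s_j$ be the difference of the roots of $f_{j+1}$ and $f_j$. Then $J(m)$ is the monomial ideal $\bigcap_{j=1}^{L-2}(s_j,s_{j+1})$. Its minimal generators are the products $\prod_{j\notin E}s_j$, where $E$ is maximal among subsets of $\{1,\ldots,L-1\}$ with no two consecutive elements. For $L\le2$ there is one such $E$. For $L\ge3$ the least element of $E$ is $1$ or $2$, and by induction these cases contribute $d_{L-2}$ and $d_{L-3}$ sets.

(3) Regard the roots of $f_1$ and $f_4$ as a single group. This identifies $\tilde J(m_1,m_2,m_3,m_4)$ with $\tilde J(m_1+m_4,m_2,m_3)$. For sequences of length three, the definition is symmetric in the three entries. So it suffices to show that $c(m_1,m_2,m_3)=2^{m_1}$ when $m_1\le m_2,m_3$. The upper bound follows from Proposition \ref{prop:recursion} by induction on $m_1$. For the lower bound, localize $\tilde J(m)$ at a point where $m_1$ disjoint triples of roots coincide and there are no other coincidences. There it is a tensor product of $m_1$ copies of $J(1,1,1)$, and needs $2^{m_1}$ generators.

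(4) The upper bound is in Proposition \ref{prop:recursion}. By (2), it is attained at $z=(1,q,\ldots,q^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homological}]
By Theorem \ref{thm:main} and Proposition \ref{prop:local}, the projective dimension is $\max_zp(m(z))$. This is at most $\lfloor n/3\rfloor$ by Proposition \ref{prop:recursion}. Since $p(1,1,1)=1$, equation \eqref{eq:product} gives equality when $z$ has $\lfloor n/3\rfloor$ strings of type $(1,1,1)$. At least $d_n$ generators are needed by Theorem \ref{thm:spherical}(4).

It remains to find $d_n$ generators for large $n$. The ratio $d_a/\theta^a$ tends to a positive limit. For $a\ge4$ it is a convex combination of its values at $a-2$ and $a-3$, so for all $a\ge1$ it is at most $\sigma:=2/\theta^3<1$. Suppose $z$ has $r\ge2$ strings, containing $n_1\ge\cdots\ge n_r$ coordinates. Then
\[
\dim\cE_z\le d_{n_1}\cdots d_{n_r}\le\sigma^{r-1}\,\frac{d_{n_1}}{\theta^{n_1}}\,\theta^n.
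\]
One of $r,n_1$ is at least $\sqrt n$, so this is at most $(\sigma+o(1))d_n$, uniformly in such $z$. We take $n$ so large that it is at most $d_n-n$.

The parameters with a single string form a finite disjoint union $Y$ of closed curves in $\operatorname{Spec}R_n$, one for each type. Each is isomorphic to $\C^\times$ through $x_1+\cdots+x_n$. On each curve the fibers of $I_n$ have constant dimension, at most $d_n$, so the restriction of $I_n$ is free of that rank. If $\mathfrak{a}$ is the ideal of $Y$, we may thus choose $P_1,\ldots,P_{d_n}\in I_n$ generating $I_n/\mathfrak{a}I_n$.

Let $V$ be a finite-dimensional subspace which generates $\mathfrak{a}I_n$. For $z\notin Y$ the map $V\to I_n/\mm_zI_n$ is onto. So the tuples $(Q_i)\in V^{d_n}$ for which the $P_i+Q_i$ fail to span this fiber form a subvariety of codimension $d_n-\dim\cE_z+1\ge n+1$. The set of all such pairs $(z,(Q_i))$ is constructible, and has dimension less than $\dim V^{d_n}$. Hence some tuple fails at no $z\notin Y$. For this tuple the $P_i+Q_i$ span every fiber, and they generate $I_n$ by Nakayama's lemma.
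\end{proof}

\subsection{Explicit examples.}

\begin{example}
Let $n=3$, let $e_1,e_2,e_3$ be the elementary symmetric polynomials, and put $\tau=q+1+t$. At $(ta,a,qa)$ they take the values $\tau a,\tau a^2,a^3$, so
\[
I_3=(e_1^2-\tau e_2,\ e_1e_2-\tau^2e_3).
\]
The leading exponents $(2,0,0)$ and $(2,1,0)$ have no admissible signatures strictly below them. So the two generators are multiples of $\Psi_{(0,-1,-1)}$ and $\Psi_{(0,0,0)}$.

This allows an independent check. Since $\omega_A(q^2,1,q^{-2})=1$, we must have
\[
\Psi_{(0,0,0)}=\frac{(1-t)^2}{(1+t^2)(1-t^3)}\,(e_1e_2-\tau^2e_3).
\]
The constant should equal $\bP(\delta=0)$. Reducing modulo $\Pi$, this is the proportion of invertible $3\times3$ Hermitian matrices over $\mathbb{F}_{q^2}$ whose bottom-right corners are all invertible. That proportion is $(1-t)^3/\bigl((1-t)(1+t^2)(1-t^3)\bigr)$, as required.
\end{example}

\begin{example}
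Let $n=5$ and $z=(1,q,q^2,q^3,q^4)$. Use the local coordinates $x_1$ and $s_j=q^{-j}x_{j+1}-q^{1-j}x_j$ for $1\le j\le4$. Near $z$ the wheel ideal is generated by $s_1s_3$, $s_2s_3$ and $s_2s_4$. So $\Psi_A$ and all its first derivatives vanish at $z$, and $\cE_z$ has the basis
\[
A\mapsto\frac{\partial^2\Psi_A}{\partial s_1\partial s_3}(z),\qquad A\mapsto\frac{\partial^2\Psi_A}{\partial s_2\partial s_3}(z),\qquad A\mapsto\frac{\partial^2\Psi_A}{\partial s_2\partial s_4}(z).
\]
In the same way, the monomials in the proof of Theorem \ref{thm:spherical}(2) give an explicit basis of $\cE_z$ for every $z$ with distinct coordinates.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} A. Aizenbud and E. Sayag, \emph{A short proof of Hironaka's theorem on freeness of some Hecke modules}, arXiv:1709.08214.

\bibitem{Car} P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

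\bibitem{CZ} M. Corato-Zanarella, \emph{Spherical functions of symmetric forms and a conjecture of Hironaka}, arXiv:2311.00147.

\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, Int. Math. Res. Not. (2003); arXiv:math/0209042.

\bibitem{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{H99} Y. Hironaka, \emph{Spherical functions and local densities on hermitian forms}, J. Math. Soc. Japan 51 (1999).

\bibitem{H20} Y. Hironaka, \emph{Spherical functions and local densities on the space of $p$-adic quaternion hermitian matrices}, arXiv:2001.04636.

\bibitem{HS} Y. Hironaka and F. Sato, \emph{Spherical functions and local densities of alternating forms}, Amer. J. Math. 110 (1988).

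\bibitem{Jac} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).

\bibitem{Off} O. Offen, \emph{Relative spherical functions on $p$-adic symmetric spaces (three cases)}, Pacific J. Math. 215 (2004).

\bibitem{Sak} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. 135 (2013).

\bibitem{Sat} I. Satake, \emph{Theory of spherical functions on reductive algebraic groups over $p$-adic fields}, Publ. Math. IH\'ES 18 (1963).

\bibitem{SVP} J. Shen and R. Van Peski, \emph{Non-Archimedean GUE corners and Hecke modules}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
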